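\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\id}{id}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cK{\mathcal{K}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\jj{{\rm j}}
\def\sep{{\rm s}}

\begin{document}
\subjclass[2020]{12F20, 14H30, 22D05, 57M12}
\title{The composition factors of a field automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords.} Branched covers, composition factors, correspondences,
field automorphisms, locally compact groups.}

\begin{abstract}
We show that, in the automorphism group of an extension of algebraically closed
fields of finite positive transcendence degree, the compact subgroups never
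generate the kernel of the modulus. This answers a question of Rovinsky. In
characteristic zero we determine all obstructions to being a product of elements
of compact subgroups that are constant in families: there is exactly one for each
finite simple group.
\end{abstract}
\maketitle

\section{Introduction}\noindent
An automorphism of an algebraic field extension has finite orbits. For a
transcendental extension this is no longer true, and one may ask which
automorphisms are at least products of automorphisms with finite orbits. When the
transcendence degree is finite, a certain ratio of two field degrees is an
obstruction, and Rovinsky asked whether, for algebraically closed fields, it is
the only one. We prove that it is not. Each non-abelian finite simple group gives
a new obstruction, and in characteristic zero these account for all
further obstructions that do not vary in families.

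Throughout, $k$ is an algebraically closed field, $F$ is an algebraically closed
extension of $k$ of finite transcendence degree $n\ge1$, and $G=\Aut(F/k)$. Let
$\cK$ be the set of subfields $K\subset F$ that are finitely generated over $k$
and over which $F$ is algebraic. The group $G$ is locally compact, and the
profinite groups $U_K=\Aut(F/K)$, for $K\in\cK$, form a basis of open
neighbourhoods of the identity \cite[\S 6.3]{Shimura}. Write $G^\circ$ for the
subgroup generated by the compact subgroups of~$G$. It is open and normal, and it
consists of the products of automorphisms with finite orbits. It is contained in
the kernel of the \emph{modulus}
$$
\chi\colon G\to\Q_{>0},\qquad \chi(\sigma)=\frac{[L:\sigma K]_\sep}{[L:K]_\sep},
$$
where $K$, $L\in\cK$ are such that $L$ contains both $K$ and $\sigma K$, and the
subscript indicates the separable degree.

Rovinsky proved that $G^\circ$ is topologically simple, and that it is contained
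in every non-trivial closed normal subgroup of $G$
\cite[Theorem 2.9 and the appendix on positive characteristic]{Ro1}. Thus, to
know the closed normal subgroups of $G$, one needs to know the discrete group
$G/G^\circ$. In the introduction to \cite{Ro1} he points out how little is known
about that group, and in \cite{Ro2} he asks whether $\ker\chi/G^\circ$ is trivial.

Let $\Lambda$ be the free abelian group on the isomorphism classes of finite
simple groups. For a finite group $H$, let $[H]\in\Lambda$ be the sum of its
composition factors, counted with multiplicity, and let
$|\cdot|\colon\Lambda\to\Q_{>0}$ be the homomorphism that sends each $[H]$ to
$\#H$. For a finite field extension $L/K$, put
$$
\jj(L/K)=[\Aut(M/K)]-[\Aut(M/L)],
$$
where $M$ is any finite normal extension of $K$ containing~$L$.

\begin{theorem}\label{thm:indexintro}
There is a homomorphism $\delta\colon G\to\Lambda$ such that
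$\delta(\sigma)=\jj(L/\sigma K)-\jj(L/K)$ whenever $K$, $L\in\cK$ and $L$
contains $K$ and $\sigma K$. Moreover:
\begin{enumerate}[leftmargin=*, label={\upshape(\alph*)}]
\item one has $\delta(G^\circ)=0$, and $|\delta(\sigma)|=\chi(\sigma)$ for all
$\sigma\in G$;
\item the map $\delta$ is surjective;
\item the group $\ker\chi/G^\circ$ maps onto a free abelian group of infinite rank.
\end{enumerate}
\end{theorem}\noindent
As an example, let $k$ have characteristic zero, let $F$ be an algebraic closure
of $k(x)$, and let $\sigma$ send $x$ to an element $y$ with $y^5=x^5-x$. The field
$k(x,y)$ has degree $5$ over each of $k(x)$ and $k(y)$, so $\chi(\sigma)=1$. The
first extension is cyclic, while the normal closure of the second has
group~$S_5$. Writing $C_m$ for a cyclic group of order $m$, we find
$$
\delta(\sigma)=[S_5]-[S_4]-[C_5]=[A_5]-[C_{60}]\ne0.
$$
So $\sigma$ is not a product of automorphisms with finite orbits.

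The idea of replacing an index by a list of composition factors is not ours.
Building on \cite{BELRVW}, Le Boudec \cite[Theorem 2.6]{LB} defined in this way
a homomorphism from the abstract commensurator of any group to~$\Lambda$, and
$\delta$ is its pull-back along the map from $G$ to the commensurator of~$U_K$.
He also proved that, for a non-abelian free group of finite rank, every proper
quotient of the commensurator factors through his homomorphism. Most of our work
goes into a counterpart of that result for~$G$. To state it, we need some
terminology.

{\it Covers and families.} By a \emph{curve} we mean a smooth projective connected
curve over $k$, and by a \emph{cover} a finite morphism $\pi\colon X\to Y$ of
curves; we put $\jj(\pi)=\jj(k(X)/k(Y))$. Let $T$ be a smooth connected
$k$-variety. A \emph{family of curves} over $T$ is a smooth projective $T$-scheme
with connected one-dimensional geometric fibres. A \emph{family of covers} is a
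finite $T$-morphism $\cX\to\cY$ of families of curves that is \'etale over
$\cY\setminus B$, for some closed subscheme $B\subset\cY$ that is finite \'etale
over~$T$. Thus, branch points may move, but they may not collide.

{\it Correspondences.} A \emph{correspondence} is a pair $(f,h)$ of covers
$X\to\PP^1$ with the same source, and a \emph{family of correspondences} is a pair
of families of covers $\cX\to\PP^1\times T$ with the same source. Suppose that
$n=1$, and fix $x\in F\setminus k$. Given a correspondence $(f,h)$, choose a
$k$-embedding $\alpha\colon k(X)\to F$ with $\alpha(f)=x$, and then $\sigma\in G$
with $\sigma(x)=\alpha(h)$. The double coset $U_{k(x)}\sigma U_{k(x)}$ does not
depend on these choices, so neither does the image of $\sigma$ in $G/G^\circ$. We
denote that image by $\langle f,h\rangle$.

{\it Deformation invariance.} Let $\varphi$ be a homomorphism from $G$ to any
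group, and assume that $\varphi(G^\circ)=1$. If $n=1$, we call $\varphi$
\emph{deformation invariant} if, for each family of correspondences $(f,h)$ over a
variety $T$, the element $\varphi\langle f_t,h_t\rangle$ is independent of
$t\in T(k)$. Changing $x$ conjugates all symbols $\langle f,h\rangle$ by the same
element, so it does not affect this condition. For general $n$, we call $\varphi$
deformation invariant if its restriction to $\Aut(F/E)$ is so for each
algebraically closed field $E$ between $k$ and $F$ over which $F$ has
transcendence degree~$1$.

\begin{theorem}\label{thm:mainintro}
Suppose that $k$ has characteristic zero. Let $\Gamma$ be a group, and let
$\varphi\colon G\to\Gamma$ be a homomorphism with $\varphi(G^\circ)=1$. Then
$\varphi$ is deformation invariant if and only if there is a homomorphism
$\lambda\colon\Lambda\to\Gamma$ with $\varphi=\lambda\circ\delta$.
\end{theorem}\noindent
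Note that $\Gamma$ is not assumed to be abelian. We do not know whether, in
characteristic zero, every $\varphi$ with $\varphi(G^\circ)=1$ is deformation
invariant, that is, whether $\ker\delta=G^\circ$. In positive characteristic the
group $G/G^\circ$ need not even be abelian.

\begin{theorem}\label{thm:wildintro}
Suppose that $k$ has positive characteristic and that $n=1$. Let $\Lambda$ act on
the additive group $\Q$ through $|\cdot|$. Then $\delta$ lifts to a surjective
homomorphism $G/G^\circ\to\Q\rtimes\Lambda$.
\end{theorem}\noindent
Theorem \ref{thm:indexintro} is proved in Section \ref{sec:index}. In Section
\ref{sec:wild} we apply the same formalism to the wild part of the different, and
obtain Theorem \ref{thm:wildintro}.

Section \ref{sec:surfaces} is topological, and it contains the heart of the proof
of Theorem \ref{thm:mainintro}. A \emph{surface} is a closed connected oriented
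surface, and $g(X)$ denotes the genus of~$X$. A \emph{cover of surfaces} is an
orientation-preserving branched covering. Two such covers are \emph{equivalent}
if they differ by orientation-preserving homeomorphisms of the sources and of the
targets. If $\pi$ has monodromy group $M$, with point stabiliser $M_1$, then we
put $\jj(\pi)=[M]-[M_1]$.

\begin{theorem}\label{thm:surfintro}
Let $\theta$ be a function from equivalence classes of covers of surfaces to a
group $\Gamma$, such that $\theta(\rho\pi)=\theta(\rho)\theta(\pi)$ whenever
$\rho\pi$ is defined. Then there are a homomorphism
$\lambda\colon\Lambda\to\Gamma$ and elements $v_0,v_1,\ldots$ of $\Gamma$ such
that each cover $\pi\colon X\to Y$ satisfies
$$
\theta(\pi)=v_{g(Y)}^{-1}\cdot\lambda(\jj(\pi))\cdot v_{g(X)}.
$$
\end{theorem}\noindent
As in Le Boudec's proof for free groups, we use that finite quotients become easy
to classify after one passes to a large cover. For surfaces, that classification
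is due to Livingston and to Dunfield and Thurston. The additional difficulty here
is the ramification, which we remove by comparing branched cyclic covers with one
another.

In Section \ref{sec:families} we deduce the case $n=1$ of Theorem
\ref{thm:mainintro} from Theorem \ref{thm:surfintro}. The general case follows in
Section \ref{sec:higher} by exchanging the elements of a transcendence basis one
at a time.

\section{The index of an automorphism}\label{sec:index}\noindent
In this section the characteristic of $k$ is arbitrary. We construct $\delta$ and
determine its image. We will use without further mention that $[H]=[N]+[H/N]$ for
a normal subgroup $N$ of a finite group~$H$.

\begin{lemma}\label{lem:j}
Let $K\subset L\subset L'$ be finite field extensions. Then $\jj(L/K)$ is well
defined, and one has $\jj(L'/K)=\jj(L'/L)+\jj(L/K)$ and $|\jj(L/K)|=[L:K]_\sep$.
\end{lemma}
\begin{proof}
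Let $M\subset M'$ be finite normal extensions of $K$ that contain~$L$. The
restriction maps $\Aut(M'/K)\to\Aut(M/K)$ and $\Aut(M'/L)\to\Aut(M/L)$ are
surjective, and both have kernel $\Aut(M'/M)$. Hence $M$ and $M'$ give the same
value of $\jj(L/K)$. Any two choices of $M$ embed in a third, so that value is
well defined. The first formula follows by using a single $M$ for all three terms.
The second holds because $(\Aut(M/K):\Aut(M/L))$ is the number of $K$-embeddings
of $L$ in~$M$.
\end{proof}\noindent
The passage from an index of inclusions to an index of automorphisms is formal;
compare \cite[Section 2]{BL} and \cite[Section 2]{LB}. We need a version with
coefficients in a module.

\begin{lemma}\label{lem:formal}
Let $A$ be a $G$-module. Suppose that for each inclusion $K\subset L$ in $\cK$ an
element $a(L/K)\in A$ is given, and that
$$
a(L'/K)=a(L'/L)+a(L/K),\qquad a(\sigma L/\sigma K)=\sigma a(L/K)
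$$
for all $K\subset L\subset L'$ in $\cK$ and all $\sigma\in G$. Fix $K\in\cK$. Then
$c(\sigma)=a(L/\sigma K)-a(L/K)$ is the same for all $L\in\cK$ containing $K$ and
$\sigma K$, and one has
$$
c(\sigma\tau)=c(\sigma)+\sigma c(\tau),\qquad c(U_K)=0.
$$
If $G$ acts trivially on $A$, then $c$ does not depend on~$K$.
\end{lemma}
\begin{proof}
Any two fields $K_1$, $K_2\in\cK$ are contained in some $L\in\cK$. The difference
$a(K_1,K_2)=a(L/K_2)-a(L/K_1)$ does not change when $L$ is enlarged, so it is
independent of~$L$. We have $a(K_1,K_3)=a(K_1,K_2)+a(K_2,K_3)$ and
$a(\sigma K_1,\sigma K_2)=\sigma a(K_1,K_2)$. Since $c(\sigma)=a(K,\sigma K)$, the
two formulas follow. If the action is trivial and $K'\in\cK$, then in
$$
a(K',\sigma K')=a(K',K)+a(K,\sigma K)+a(\sigma K,\sigma K')
$$
the first and last terms on the right cancel.
\end{proof}

\begin{lemma}\label{lem:alternating}
Let $X$ be a curve. For each sufficiently large prime number $d$ there is a cover
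$f\colon X\to\PP^1$ that is separable of degree $d$, with monodromy group $A_d$
or~$S_d$. It satisfies $\jj(f)=[A_d]-[A_{d-1}]$.
\end{lemma}
\begin{proof}
Let $g$ be the genus of $X$, let $P$ and $Q$ be distinct points of $X$, and choose
$l\in\{2,3\}$ and a prime $d\ge2g+7$, both different from the characteristic. The
divisor $dP-lQ$ is very ample. By Bertini's theorem it is linearly equivalent to a
sum $D$ of distinct points other than $P$ and~$Q$. Let $f$ be a function with
divisor $lQ+D-dP$. It has degree $d$, so it is separable, and its monodromy group
is primitive because $d$ is prime. The inertia groups above $0$ are tame, and are
generated by $l$-cycles. A primitive group of degree $d$ that contains a
transposition or a $3$-cycle contains $A_d$ \cite[Theorem 3.3A]{DM}. Finally, one
has $[S_d]-[S_{d-1}]=[A_d]-[A_{d-1}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indexintro}]
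Lemmas \ref{lem:j} and \ref{lem:formal}, with $A=\Lambda$ and $a=\jj$, give the
homomorphism $\delta$ and the formula $|\delta(\sigma)|=\chi(\sigma)$. The kernel
of $\delta$ contains $U_K$, so it is open, and each compact subgroup of $G$ has
finite image. As $\Lambda$ is torsion-free, this proves (a).

Let $S$ be a finite simple group. It embeds in $A_d$ for all large $d$, so by Lemma
\ref{lem:alternating} and Galois theory there is a Galois cover
$\pi\colon X\to Y$ with group~$S$. Applying the same lemma to $X$ and to $Y$, with
a single prime, we find $f\in k(X)$ and $h\in k(Y)$ with $\jj(f)=\jj(h)$. Embed
$L=k(X)(t_2,\ldots,t_n)$ in $F$, where the $t_i$ are indeterminates, and choose
$\sigma\in G$ that sends $f$ to $h$ and fixes each~$t_i$. Adjoining indeterminates
does not change the value of $\jj$, so with $K=k(f,t_2,\ldots,t_n)$ we obtain
$$
\delta(\sigma)=\jj(h\pi)-\jj(f)=\jj(\pi)=[S].
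$$
This proves (b). By (a) and (b), the map $\delta$ sends $\ker\chi/G^\circ$ onto the
kernel of $|\cdot|$. That kernel has a basis consisting of the elements
$[S]-[C_{\#S}]$, with $S$ non-abelian simple. This proves (c).
\end{proof}

\section{Wild ramification}\label{sec:wild}\noindent
In this section $n=1$, and $k$ has characteristic $p>0$. If $K\subset L$ is a
separable extension in $\cK$, put
$$
w(L/K)=\sum_P(d_P-e_P+1),
$$
where $P$ runs over the places of $L/k$, and $d_P$ and $e_P$ denote the exponent of
the different and the ramification index of $L/K$ at~$P$. For an arbitrary
extension $K\subset L$ in $\cK$, put $w(L/K)=w(L_\sep/K)$, where $L_\sep$ is the
separable closure of $K$ in~$L$.

\begin{lemma}\label{lem:wild}
For $K\subset L\subset M$ in $\cK$, one has
$$
w(M/K)=w(M/L)+[M:L]_\sep\cdot w(L/K).
$$
\end{lemma}
\begin{proof}
First suppose that $M/K$ is separable. Let $Q$ be a place of $M$ above a place $P$
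of~$L$. Write $d$, $e$ for the invariants of $P$ over $K$, and $d'$, $e'$ for those
of $Q$ over~$L$. By the transitivity of the different \cite[Ch. III, \S 4]{Serre},
the contribution of $Q$ to $w(M/K)$ is
$$
(d'+e'd)-e'e+1=(d'-e'+1)+e'(d-e+1).
$$
For fixed $P$ the numbers $e'$ add up to $[M:L]$, and the formula follows.

In general, no term changes when we replace $M$ by the separable closure of $L$ in
$M$, so we may assume that $M/L$ is separable. Since $L$ is a function field in one
variable over a perfect field, we have $L_\sep=L^q$ for some power $q$ of~$p$. Then
$M^q$ is the separable closure of $K$ in~$M$. The $q$th power map preserves $k$ and
carries $M/L$ isomorphically to $M^q/L^q$, so these two extensions have the same
degree and the same value of~$w$. It remains to apply the separable case to
$K\subset L^q\subset M^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wildintro}]
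Fix $x\in F\setminus k$. For $K\in\cK$, put $\mu(K)=[L:K]_\sep/[L:k(x)]_\sep$,
where $L\in\cK$ contains $K$ and~$x$. We have $\mu(\sigma K)=\chi(\sigma)\mu(K)$
for $\sigma\in G$, and $\mu(K)=[L:K]_\sep\,\mu(L)$ for $K\subset L$. Let $G$ act
on $\Q$ through~$\chi$. By Lemma \ref{lem:wild}, the function
$a(L/K)=\mu(L)w(L/K)$ satisfies the hypotheses of Lemma \ref{lem:formal}. Let
$c\colon G\to\Q$ be the map that this lemma attaches to the field $k(x)$. Then
$$
\Phi\colon G\to\Q\rtimes\Lambda,\qquad\sigma\mapsto(c(\sigma),\delta(\sigma))
$$
is a homomorphism. Its kernel is open and its target is torsion-free, so it is
trivial on~$G^\circ$.

If $\sigma(x)\in k(x)$, then $c(\sigma)=w(k(x)/k(\sigma x))$. Let $l\ne p$ be a
prime, and choose $\sigma$, $\tau\in G$ with $\sigma(x)=x^l$ and $\tau(x)=x^p-x$.
The first extension is tame, so $c(\sigma)=0$. The second is ramified only at
infinity, where $e=p$ and, by the Hurwitz formula, $d=2p-2$. So $c(\tau)=p-1$.
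Since $\chi(\sigma)=l$, we find
$$
\Phi(\sigma\tau\sigma^{-1}\tau^{-1})=((l-1)(p-1),0).
$$
Hence $\Phi(G)\cap\Q$ is a non-zero subgroup of~$\Q$. It is stable under
multiplication by $\chi(G)=\Q_{>0}$, so it equals~$\Q$. As $\delta$ is surjective,
so is~$\Phi$.
\end{proof}

\section{Covers of surfaces}\label{sec:surfaces}\noindent
This section contains the proof of Theorem \ref{thm:surfintro}. All covers in it
are covers of surfaces, and $\theta$ is as in that theorem.

For a finite group $H$, an \emph{$H$-cover} is a Galois cover with group isomorphic
to~$H$. An unramified $H$-cover of $Y$ is given by a map from $Y$ to the
classifying space of $H$, and the image of the fundamental class in $H_2(H,\Z)$ is
called the \emph{class} of the cover. Whether it vanishes does not depend on how
the Galois group is identified with~$H$. We use two classification results.

\begin{theorem}\label{thm:classification}\leavevmode
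\begin{enumerate}[leftmargin=*, label={\upshape(\alph*)}]
\item A double cover is determined, up to equivalence, by the genera of its source
and its target. For a prime $q$, an unramified $C_q$-cover is determined, up to
equivalence, by the genus of its target.
\item Let $H$ be a finite group. If $b$ is sufficiently large, then any two
unramified $H$-covers of class zero of a surface of genus $b$ are equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is a special case of Nielsen's classification of cyclic actions
\cite{Nielsen}; see also \cite{Edmonds}. Part (b) is proved in
\cite[Section 6]{DT}, building on \cite{Livingston}.
\end{proof}\noindent
Given covers $\pi\colon X\to Y$ and $\rho\colon Y'\to Y$, their \emph{fibre product}
$X'$ is obtained by forming the usual fibre product away from the branch points and
filling in the punctures. It has projections $\pi'\colon X'\to Y'$ and
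$\rho'\colon X'\to X$. A point of $X'$ above points at which $\pi$ and $\rho$ have
ramification indices $e$ and $e'$ has ramification index $e/\gcd(e,e')$ over~$Y'$.
If $X'$ is connected, then
\begin{equation}\label{eq:square}
\theta(\rho)\theta(\pi')=\theta(\pi)\theta(\rho'),
\end{equation}
and if in addition $\pi$ is an $H$-cover, then so is~$\pi'$. The fibre product is
connected in each of the following two cases. The first is that $\pi$ and $\rho$
are $C_q$-covers, with $q$ prime, that are not isomorphic over~$Y$. The second is
that $\rho$ is totally ramified above a point that is not a branch point of $\pi$;
indeed, some fibre of $\rho'$ is then a single point.

A double cover of a surface of genus $a$, with $2r$ branch points, has genus
$b=2a-1+r$. So it is ramified if and only if $b\ge2a$. We write $t(a,b)$ for the
value of $\theta$ on it, as Theorem \ref{thm:classification}(a) permits.

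\begin{lemma}\label{lem:double}
For all integers $a\ge0$ and $b\ge2a$, one has $t(0,a)t(a,b)=t(0,0)t(0,b)$.
\end{lemma}
\begin{proof}
Put $N=b+3$ and $m=\lfloor N/2\rfloor$, so that $a+1\le m$. We claim that
$$
t(0,a)t(a,b)=t(0,m-1)t(m-1,b).
$$
This is clear if $a+1=m$. Otherwise, choose subsets $B_1$ and $B_2$ of the sphere
with $\#B_1=2a+2$, $\#B_2=2m$, and $\#(B_1\cup B_2)=N$. The double covers of the
sphere branched along $B_1$ and $B_2$ have genera $a$ and $m-1$. They are not
isomorphic, so their fibre product is a $C_2\times C_2$-cover of the sphere with
$N$ branch points, and it has genus $N-3=b$. The claim is now an instance of
\eqref{eq:square}. Its right hand side does not depend on $a$, so the left hand
side is the same for $a$ as for~$0$.
\end{proof}\noindent
Put $v_a=t(0,a)$. The function that sends $\pi\colon X\to Y$ to
$v_{g(Y)}\theta(\pi)v_{g(X)}^{-1}$ again satisfies the hypotheses of Theorem
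\ref{thm:surfintro}, and by Lemma \ref{lem:double} it takes the value $z=t(0,0)$ on
every ramified double cover. For the rest of the section we replace $\theta$ by
this function. We must show that it is of the form $\lambda\circ\jj$.

\begin{lemma}\label{lem:cyclic}
For each prime $q$, the function $\theta$ is constant on $C_q$-covers.
\end{lemma}
\begin{proof}
Say that a $C_q$-cover has \emph{type} $(a,N)$ if its target has genus $a$ and it
has $N$ branch points. We first show that $\theta$ depends only on the type. Let
$\pi_1$ and $\pi_2$ have the same type. After applying a homeomorphism, we may
assume that they have the same target $Y$ and the same branch points. If they are
isomorphic over $Y$, we are done. If not, their fibre product is an unramified
$C_q$-cover of each of their sources, and these sources have the same genus. By
Theorem \ref{thm:classification}(a) and \eqref{eq:square}, we have
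$\theta(\pi_1)=\theta(\pi_2)$. Write $u(a,N)$ for the common value.

Let $\pi\colon X\to Y$ have type $(a,N)$, and assume that $N=0$ if $q=2$. Let
$0\le i\le N$. For every sufficiently large $b$ there is a double cover
$\rho\colon Y'\to Y$ with $g(Y')=b$ that is branched at exactly $i$ of the branch
points of $\pi$, and at some other point. Then $\rho'$ is a ramified double cover
and $\pi'$ has type $(b,2N-i)$, so \eqref{eq:square} gives
\begin{equation}\label{eq:types}
u(b,2N-i)=z^{-1}u(a,N)z.
\end{equation}
Taking $i=N$, and using the same $b$ for two values of $a$, we see that $u(a,N)$
does not depend on~$a$. If $q$ is odd and $N\ge2$, then comparing the cases $i=N$
and $i=N-1$ of \eqref{eq:types} gives $u(b,N)=u(b,N+1)$. No cyclic cover has
exactly one branch point. Hence, for every $q$, the function $\theta$ takes one
value $u$ on all ramified $C_q$-covers, and one value $u'$ on all unramified ones.

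Finally, choose $C_q$-covers $X_1$ and $X_2$ of the sphere, the first branched at
four points and the second at two of these. Their fibre product is unramified over
$X_1$ and ramified over~$X_2$. By \eqref{eq:square} we have $uu'=uu$, so $u'=u$.
\end{proof}

\begin{lemma}\label{lem:galois}
For each finite group $H$, the function $\theta$ is constant on $H$-covers.
\end{lemma}
\begin{proof}
Put $m=\#H$; we may assume that $m>1$. A $C_m$-cover is a composition of cyclic
covers of prime degree, with the primes in any prescribed order. By Lemma
\ref{lem:cyclic}, the function $\theta$ therefore takes a single value $y$ on
$C_m$-covers.

Let $\pi\colon X\to Y$ be an $H$-cover. Choose a finite set $B\subset Y$ of even
cardinality that properly contains the set of branch points of~$\pi$. Assigning
local monodromy $1\in\Z/m\Z$ to half of the points of $B$, and $-1$ to the others,
we obtain a $C_m$-cover $\rho\colon Y'\to Y$ that is totally ramified above~$B$.
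The fibre product of $\pi$ and $\rho$ is connected, so $\rho'$ is a $C_m$-cover and
$\pi'$ is an $H$-cover, and $\theta(\pi')=y^{-1}\theta(\pi)y$. All ramification
indices of $\pi$ divide $m$, so $\pi'$ is unramified.

Apply the same construction to $\pi'$, and call the result~$\pi''$. Its class is
$m$ times the class of $\pi'$, and so it is zero, because $m$ annihilates
$H_2(H,\Z)$. Now pull back $\pi''$ along a ramified double cover of its target,
with source of genus~$b$; any sufficiently large $b$ is possible. The result
$\pi'''$ is an unramified $H$-cover of class zero of a surface of genus $b$, and
$$
\theta(\pi''')=z^{-1}y^{-2}\cdot\theta(\pi)\cdot y^2z.
$$
Given two $H$-covers, we can use the same large $b$ for both. The left hand sides
then agree by Theorem \ref{thm:classification}(b), and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfintro}]
For each finite group $H$ there exists an $H$-cover. Let $z_H$ be the value of
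$\theta$ on it, which is well defined by Lemma \ref{lem:galois}. If $N$ is normal
in $H$, then an $H$-cover $X\to Y$ factors through $X/N$, so $z_H=z_{H/N}z_N$.
Applying this to the two factors of a direct product, we see that the elements
$z_H$ commute with each other. Hence there is a homomorphism
$\lambda\colon\Lambda\to\Gamma$ with $\lambda([H])=z_H$ for all~$H$.

Let $\pi\colon X\to Y$ be any cover, with monodromy group $M$ and point
stabiliser~$M_1$. Its Galois closure is an $M$-cover of $Y$ and an $M_1$-cover
of~$X$. So $\theta(\pi)z_{M_1}=z_M$, which says that
$\theta(\pi)=\lambda(\jj(\pi))$. Returning to the original function $\theta$, we
obtain the theorem.
\end{proof}

\section{Families of correspondences}\label{sec:families}\noindent
In this section $k$ has characteristic zero and $n=1$, and covers are again covers
of curves. We begin with the formal properties of the symbols $\langle f,h\rangle$.

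\begin{lemma}\label{lem:symbols}
Every element of $G/G^\circ$ is of the form $\langle f,h\rangle$. For covers $f$,
$h$, $l\colon X\to\PP^1$ and $\pi\colon X'\to X$, one has
$$
\langle f\pi,h\pi\rangle=\langle f,h\rangle,\qquad
\langle f,h\rangle\langle h,l\rangle=\langle f,l\rangle,\qquad
\delta\langle f,h\rangle=\jj(h)-\jj(f).
$$
\end{lemma}
\begin{proof}
The image of $\sigma\in G$ is the symbol of the functions $x$ and $\sigma(x)$ on the
curve with function field $k(x,\sigma(x))$. The first formula follows by
restricting an embedding of $k(X')$ to $k(X)$. For the other two, choose
$\alpha\colon k(X)\to F$ with $\alpha(f)=x$, and $\sigma$ with
$\sigma(x)=\alpha(h)$. Then $\sigma^{-1}\alpha$ sends $h$ to $x$, so
$\langle h,l\rangle$ is represented by any $\tau$ with
$\tau(x)=\sigma^{-1}\alpha(l)$. We have $\sigma\tau(x)=\alpha(l)$, which proves the
second formula. The third is the definition of $\delta(\sigma)$, with $K=k(x)$ and
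$L=\alpha(k(X))$.
\end{proof}\noindent
To pass from correspondences to covers, we single out a class of functions on each
curve. If $X$ has genus $g$, then we call a cover $s\colon X\to\PP^1$
\emph{standard} if it has degree $2g+3$ and each of its fibres has at least $2g+2$
points.

\begin{lemma}\label{lem:standard}
Let $X$ be a curve.
\begin{enumerate}[leftmargin=*, label={\upshape(\alph*)}]
\item For each finite set $B\subset X(k)$ there is a standard cover
$s\colon X\to\PP^1$ that is injective on $B$ and has no branch point in $s(B)$.
\item Any two standard covers $X\to\PP^1$ are fibres of a single family of covers
$X\times T\to\PP^1\times T$.
\item Suppose that $X$ is the fibre at $t\in T(k)$ of a family of curves $\cX$
over~$T$. Then, after $T$ is replaced by a connected \'etale neighbourhood of $t$,
any given standard cover $X\to\PP^1$ extends to a family of covers
$\cX\to\PP^1\times T$ with standard fibres.
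\end{enumerate}
\end{lemma}
\begin{proof}
Let $g$ be the genus of $X$, and put $d=2g+3$.

(a) Take a complete linear system of degree $d$ on~$X$. By the Riemann--Roch
theorem, containing a given effective divisor of degree $i\le4$ is a condition of
codimension $i$ on its members. Consider the members that contain a divisor of one
of the forms
$$
3P,\qquad 2P+2Q,\qquad R+2P,\qquad R+R',
$$
with $P$, $Q\in X(k)$ and $R$, $R'\in B$, not necessarily distinct. They lie in a
closed subset of codimension at least~$2$. A general pencil misses that subset and
has no base points, and it defines a cover $s$ as required.

(b) and (c). The scheme of morphisms of degree $d$ from $X$ to $\PP^1$ is an open
subset of a projective bundle over $\Pic^dX$, so it is smooth and irreducible. For
a family of curves over $T$, the corresponding scheme is smooth over $T$: the
pull-back of the tangent bundle of $\PP^1$ has degree $2d>2g-2$, so its $H^1$
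vanishes. The branch divisor of the universal morphism is finite and flat over the
scheme of morphisms. Its multiplicity at a point of $\PP^1$ is $d$ minus the number
of points in the fibre. Hence the standard covers form the open set over which this
divisor is \'etale. Both assertions follow.
\end{proof}\noindent
The link with Section \ref{sec:surfaces} is provided by the following standard
facts.

\begin{proposition}\label{prop:hurwitz}
Suppose that $k\subset\C$.
\begin{enumerate}[leftmargin=*, label={\upshape(\alph*)}]
\item If $Y$ is a curve, then every tower of covers of the surface $Y(\C)$ that is
branched only above points of $Y(k)$ comes from a tower of covers of curves. The
algebraic and the topological monodromy groups agree.
\item If two covers of curves give equivalent covers of surfaces, then they are
joined by a finite chain of covers in which any two consecutive ones are fibres of
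a family of covers.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) is Riemann's existence theorem, together with the invariance of the
fundamental group under extension of algebraically closed fields of characteristic
zero \cite[Exp. XII, XIII]{SGA1}.

Part (b) is the description of the components of Hurwitz spaces; see \cite{BR}. For
$r\ge3$, the covers of given degree of $r$-pointed curves of genus $g$, \'etale away
from the marked points, form a smooth algebraic stack of finite type that is
\'etale over $\mathcal{M}_{g,r}$. Its connected components over $k$ are the same as
over $\C$, and they correspond to the orbits of the mapping class group on
topological covers. With suitable marked points, our two covers therefore lie in
one component. The connected components of a smooth atlas have open images that
cover the stack, and these supply the chain.
\end{proof}

\begin{proposition}\label{prop:psi}
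Let $\psi$ be a function from correspondences to a group $\Gamma$ that is constant
in families and satisfies
$$
\psi(f\pi,h\pi)=\psi(f,h),\qquad\psi(f,h)\psi(h,l)=\psi(f,l)
$$
for all $f$, $h$, $l$, $\pi$ as in Lemma \ref{lem:symbols}. If $\jj(f)=\jj(h)$, then
$\psi(f,h)=1$.
\end{proposition}
\begin{proof}
The given correspondence is defined over a countable algebraically closed subfield
$k_0$ of~$k$. Base change from $k_0$ to $k$ preserves families and values of $\jj$,
so we may replace $k$ by $k_0$, and assume that $k\subset\C$. Note that
$\psi(f,f)=1$ for all~$f$.

If $s$ and $s'$ are standard covers with the same source, then by Lemma
\ref{lem:standard}(b) the correspondences $(s,s')$ and $(s,s)$ lie in one family, so
$\psi(s,s')=1$. For a cover $\pi\colon X\to Y$, the element
$$
\theta(\pi)=\psi(s_Y\pi,s_X)
$$
is therefore independent of the choice of standard covers $s_X\colon X\to\PP^1$ and
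$s_Y\colon Y\to\PP^1$. For a second cover $\rho\colon Y\to Z$, we have
$$
\theta(\rho\pi)=\psi(s_Z\rho\pi,s_Y\pi)\psi(s_Y\pi,s_X)=\theta(\rho)\theta(\pi).
$$

We claim that $\theta$ is constant in each family of covers $\pi\colon\cX\to\cY$
over a variety~$T$. Let $B\subset\cY$ be as in the definition of a family, and let
$t\in T(k)$. Choose a standard cover $s'$ with source $\cX_t$, and a standard cover
$s$ with source $\cY_t$ as in Lemma \ref{lem:standard}(a), applied to~$B_t$. By
Lemma \ref{lem:standard}(c), both extend over a connected \'etale neighbourhood
$T'$ of~$t$. After shrinking $T'$, we may assume that $s$ maps $B$ isomorphically
onto a closed subscheme of $\PP^1\times T'$ that is disjoint from the branch divisor
of~$s$. The union of these two subschemes is finite \'etale over $T'$, and $s\pi$ is
\'etale over its complement. So $(s\pi,s')$ is a family of correspondences, and
$\theta$ is constant over the image of $T'$, which is a Zariski neighbourhood
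of~$t$. Since $T$ is connected, the claim follows.

By Proposition \ref{prop:hurwitz}, we may now regard $\theta$ as a function on
equivalence classes of covers of surfaces. It remains multiplicative, because the
bottom surface of any tower may be identified with $Z(\C)$, for a curve $Z$, in such
a way that all branch points lie in $Z(k)$. The covers $f$ and $h$ have the same
source $X$, the same target, and the same value of $\jj$, so Theorem
\ref{thm:surfintro} gives $\theta(f)=\theta(h)$. If $s\colon\PP^1\to\PP^1$ is
standard, this means that $\psi(sf,s_X)=\psi(sh,s_X)$, so $\psi(sf,sh)=1$. We
conclude that
$$
\psi(f,h)=\psi(f,sf)\psi(sf,sh)\psi(sh,h)=\psi(\id,s)\psi(s,\id)=1,
$$
as required.
\end{proof}

\begin{theorem}\label{thm:curves}
Theorem \ref{thm:mainintro} holds for $n=1$.
\end{theorem}
\begin{proof}
A family of covers, together with two points of its base, is defined over a
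countable algebraically closed field, which embeds in~$\C$. Over $\C$ the family is
topologically locally trivial, so $\jj$ takes the same value on the two fibres. By
Lemma \ref{lem:symbols}, the map $\delta$ is therefore deformation invariant, and so
is each $\lambda\circ\delta$.

Conversely, let $\varphi$ be deformation invariant. By Lemma \ref{lem:symbols},
Proposition \ref{prop:psi} applies to $\psi(f,h)=\varphi\langle f,h\rangle$, and it
shows that $\varphi$ is trivial on $\ker\delta$. Since $\delta$ is surjective, we
have $\varphi=\lambda\circ\delta$ for a unique~$\lambda$.
\end{proof}

\section{The case of higher transcendence degree}\label{sec:higher}\noindent
We keep the assumption that $k$ has characteristic zero, and let $n$ be arbitrary.
By a \emph{hyperplane} we mean an algebraically closed field $E$ with
$k\subset E\subset F$ over which $F$ has transcendence degree~$1$. The group
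$\Aut(F/E)$ is a closed subgroup of $G$, with the induced topology, so its compact
subgroups lie in~$G^\circ$.

\begin{lemma}\label{lem:restriction}
For each hyperplane $E$, the restriction of $\delta$ to $\Aut(F/E)$ is the
homomorphism that Theorem \ref{thm:indexintro} attaches to the extension $F/E$.
\end{lemma}
\begin{proof}
Let $\sigma\in\Aut(F/E)$ and $x\in F\setminus E$, and put $y=\sigma(x)$. The field
$E$ is the directed union of its subfields $E_0$ that are finitely generated over
$k$ and over which it is algebraic. If $E_0$ is large enough, then the minimal
polynomial of $y$ over $E(x)$ has coefficients in $E_0(x)$, and has the same Galois
group over $E_0(x)$ as over $E(x)$. The same holds with $x$ and $y$ interchanged.
Computing $\delta(\sigma)$ with $K=E_0(x)$ and $L=E_0(x,y)$, we obtain
$\jj(E(x,y)/E(y))-\jj(E(x,y)/E(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mainintro}]
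By Lemma \ref{lem:restriction} and Theorem \ref{thm:curves}, each
$\lambda\circ\delta$ is deformation invariant. Conversely, let $\varphi$ be
deformation invariant. The same two results give, for each hyperplane $E$, a unique
homomorphism $\lambda_E\colon\Lambda\to\Gamma$ such that
$\varphi=\lambda_E\circ\delta$ on $\Aut(F/E)$. Both $\varphi$ and $\delta$ are
trivial on $G^\circ$, so $\lambda_{\sigma E}=\lambda_E$ for all $\sigma\in G^\circ$.

Let $\mathbf{x}=(x_1,\ldots,x_n)$ be an ordered transcendence basis of $F/k$, and let
$E_i(\mathbf{x})$ be the hyperplane that contains all $x_m$ with $m\ne i$. Every
permutation of the $x_i$ is induced by an element of $U_K\subset G^\circ$, where $K$
is the field of symmetric rational functions in the~$x_i$. Hence
$\lambda_{E_i(\mathbf{x})}$ does not depend on~$i$. Call it $\lambda_{\mathbf{x}}$.

By the exchange lemma, any two ordered transcendence bases are joined by a finite
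sequence of steps of two kinds: permuting the entries, and replacing one entry,
say the $i$th. A step of the first kind is induced by an element of $G^\circ$. A
step of the second kind leaves $E_i(\mathbf{x})$ unchanged, and is induced by an
element of $\Aut(F/E_i(\mathbf{x}))$. Neither changes $\lambda_{\mathbf{x}}$. Every
hyperplane is of the form $E_i(\mathbf{x})$, so all $\lambda_E$ are equal to a
single homomorphism~$\lambda$.

The set $G'$ of elements on which $\varphi$ and $\lambda\circ\delta$ agree is thus a
subgroup that contains $G^\circ$ and every $\Aut(F/E)$. Let $\sigma\in G$. Joining
$\mathbf{x}$ to $\sigma\mathbf{x}$ by steps as above, we find $\tau\in G'$ with
$\tau\mathbf{x}=\sigma\mathbf{x}$. Then $\tau^{-1}\sigma$ lies in
$U_{k(\mathbf{x})}\subset G^\circ$, so $\sigma\in G'$. This proves that
$\varphi=\lambda\circ\delta$.
\end{proof}

\end{document}
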